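\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title[Symmetry with arbitrary singular sets]{Symmetry for elliptic and polyharmonic problems\\ with arbitrary singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Gidas--Ni--Nirenberg theorem for stationary weak solutions of semilinear problems of any even order, with Navier conditions and a monotone nonlinearity of arbitrary growth. Nothing is assumed on the size, the structure or the position of the interior singular set. The result appears to be new also for the Laplacian. It comes from an exact identity, which gives a necessary and sufficient condition for symmetry. In a ball, every positive solution of finite energy satisfies a Pohozaev inequality, and equality holds if and only if the solution is radial. We also show that, above a growth exponent which is optimal for second order equations, a single isolated singularity in a ball can only be located at the center.
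\end{abstract}

\maketitle

\section{Introduction}

\noindent Consider a bounded, open and connected set $\Omega\subset\R^n$, $n\ge2$, with the following two \emph{structural properties}:
\begin{itemize}
\item[($\Omega$1)] if a line parallel to $e_1$ meets $\Omega$, it does so in an interval, called a \emph{chord};
\item[($\Omega$2)] $\Omega$ is invariant under the reflection $(x_1,x')\mapsto(-x_1,x')$.
\end{itemize}
Given an integer $m\ge1$ and numbers $\alpha_1,\dots,\alpha_m\ge0$, we set
$$L:=\prod_{i=1}^m(-\Delta+\alpha_i)=\sum_{k=0}^m s_k(-\Delta)^k,$$
and we study possibly unbounded solutions of
\begin{equation}\label{PDE}
\left\{\begin{array}{rl}
Lu=f(u)&\text{in }\Omega,\\[0.1cm]
u>0&\text{in }\Omega,\\[0.1cm]
u=\Delta u=\dots=\Delta^{m-1}u=0&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Our standing hypothesis on the nonlinearity is
\begin{equation}\label{f}\tag{f}
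f:[0,+\infty)\to[0,+\infty)\ \text{ is continuous and non-decreasing}.
\end{equation}
The growth of $f$ is not restricted. For $m=1$, the freedom in $\alpha_1$ lets us treat $-\Delta u=g(u)$ for any locally Lipschitz $g$ with $g(0)\ge0$ and $g'$ bounded below.

Let $G$ be the Green function of $L$ with Navier conditions (see Section~\ref{Sec2}). A \emph{finite energy solution} of \eqref{PDE} is a function $u:\Omega\to(0,+\infty]$, finite a.e., such that
$$u(x)=\int_\Omega G(x,y)f(u(y))\,dy\quad\text{for all }x\in\Omega,\qquad\int_\Omega uf(u)<+\infty.$$
For $m=1$ these are the positive distributional solutions in $H^1_0(\Omega)$. We write $\Sing(u)$ for the set of points of $\Omega$ near which $u$ is unbounded.

By Lemma~\ref{lem.energy}, a finite energy solution belongs to $H^m_{\rm loc}(\Omega)$. For $X\in C_c^\infty(\Omega;\R^n)$, its \emph{inner variation} is
\begin{equation}\label{inner}
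\begin{gathered}
\delta\E(u)[X]:=\frac{d}{dt}\Big|_{t=0}\E\big(u\circ(\mathrm{id}+tX)\big),\\
\text{where}\quad\E(u):=\int\Big(\frac12\sum_{k=0}^ms_k|D^ku|^2-F(u)\Big),\qquad F(t):=\int_0^tf,
\end{gathered}
\end{equation}
and the energy is computed on a compact neighborhood of the support of $X$. As usual, $u$ is called \emph{stationary} if $\delta\E(u)=0$. Bounded solutions are stationary. For unbounded ones, stationarity is the standard hypothesis of the regularity theory of supercritical equations, see \cite{Pacard}, and it allows singular sets of positive dimension.

Our first result is the following.

\begin{theorem}\label{thm.main}
Assume {\rm($\Omega$1)}, {\rm($\Omega$2)} and \eqref{f}. Let $u$ be a finite energy solution of \eqref{PDE} which is bounded near $\partial\Omega$. If $u$ is stationary, then:
\begin{itemize}
\item[(1)] $u(x_1,x')=u(-x_1,x')$ in $\Omega$;
\item[(2)] in $\Omega\cap\{x_1>0\}$, the function $u$ is non-increasing in $x_1$, and strictly decreasing where it is finite.
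\end{itemize}
More precisely, let $\zeta\in C_c^\infty(\Omega)$ be equal to $1$ near $\Sing(u)$. Whether or not $u$ is stationary,
\begin{equation}\label{defect}
\delta\E(u)[\zeta x_1e_1]\le0,
\end{equation}
and equality holds if and only if {\rm(1)} and {\rm(2)} hold.
\end{theorem}

\noindent Here $\Sing(u)$ may a priori be any compact subset of $\Omega$, even one with interior points. Information on this set is instead a consequence of the theorem and of its proof.

\begin{corollary}\label{cor}
Assume {\rm($\Omega$1)}, {\rm($\Omega$2)} and \eqref{f}, and let $u$ be a finite energy solution which is bounded near $\partial\Omega$.
\begin{itemize}
\item[(a)] If $u$ is stationary and $\Omega$ is strictly convex, then $\Sing(u)\subset\{x_1=0\}$. In particular, in an ellipsoid $u$ can be singular only at the center.
\item[(b)] If $n\ge2m$ and $f(u)\in L^{\frac{2n}{n+2m-1}}(\Omega)$, then $u$ is stationary, and so it satisfies {\rm(1)} and {\rm(2)}.
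\end{itemize}
\end{corollary}

In a ball we can let the singularities reach the boundary, and radial symmetry turns out to be equivalent to the Pohozaev identity. In the next statement $u_j:=(-\Delta)^{j-1}u$, and $\partial_ru_j\le0$ is its weak normal derivative, which belongs to $L^1(\partial B)$ (see Section~\ref{Sec4}).

\begin{theorem}\label{thm.poho}
Let $\Omega=B$ be the unit ball, let $L=(-\Delta)^m$ and assume \eqref{f}. Every finite energy solution of \eqref{PDE} satisfies
\begin{equation}\label{poho}
\frac{n-2m}{2}\int_Buf(u)+\frac12\sum_{j=1}^m\int_{\partial B}\partial_ru_j\,\partial_ru_{m+1-j}\ \ge\ n\int_BF(u),
\end{equation}
where the boundary term may be $+\infty$. Equality holds if and only if $u$ is radial.
\end{theorem}

We next turn to punctured domains. Given a finite set $S\subset\Omega$, consider functions $u\in C^{2m}(\Omega\setminus S)\cap C^{2m-2}(\overline\Omega\setminus S)$ such that
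\begin{equation}\label{PDES}
\left\{\begin{array}{rl}
Lu=f(u),\quad u>0&\text{in }\Omega\setminus S,\\[0.1cm]
u=\Delta u=\dots=\Delta^{m-1}u=0&\text{on }\partial\Omega,\\[0.1cm]
\inf_{\Omega\setminus S}(-\Delta)^ju>-\infty&\text{for }1\le j\le m-1.
\end{array}\right.
\end{equation}
For $S=\{0\}$ and globally Lipschitz $f$, Biagi, Valdinoci and Vecchi \cite{BVV} proved that such solutions satisfy (1) and (2). If $f$ grows fast enough, the position of the puncture need not be prescribed. No bound on the energy or on the blow-up rate is assumed in the following result.

\begin{theorem}\label{thm.point}
Let $n\ge2m+2$. Assume \eqref{f} and
\begin{equation}\label{growth}
\liminf_{t\to+\infty}\frac{f(t)}{t^p}>0\qquad\text{for some }\ p>\frac{n+2m-1}{n-2m-1}.
\end{equation}
Suppose that $\Omega$ satisfies {\rm($\Omega$1)}, {\rm($\Omega$2)} and has the form $\{|x'|<R(x_1)\}$, and that $S$ is a finite subset of the $x_1$-axis. Then every solution of \eqref{PDES} extends to a stationary finite energy solution of \eqref{PDE}, satisfies {\rm(1)} and {\rm(2)}, and has $\Sing(u)\subset\{0\}$.

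In particular, let $\Omega$ be a ball and $S=\{a\}$, with $a\in\Omega$ arbitrary. Then $u$ is radial, and the singularity is removable unless $a$ is the center.
\end{theorem}

\noindent For instance, for the Gelfand equation $-\Delta u=\lambda e^u$ in a ball of dimension $n\ge4$, every positive solution of the Dirichlet problem with one isolated singularity is radial. This is false for $n=3$, where R\'eba\"{\i} \cite{Rebai} constructed solutions which blow up at a point other than the center. For $n\ge4$, singular solutions close to the radial one were studied perturbatively in \cite{DD}.

\medskip

Let us place these results in the literature. For bounded solutions, symmetry by moving planes goes back to \cite{Serrin,GNN,BN}, and to \cite{Troy} for cooperative systems, which include \eqref{PDE}. Isolated singularities were treated in \cite{Terracini,CLN}, and singular sets of zero capacity in \cite{Sciunzi,EFS}. For systems and higher order equations see \cite{BVV,BVV2,HLZ}, and for a recent nonlocal version see \cite{Biswas}. In this line of work the singular set is assumed to be small, and the moving plane does not cross it. To get symmetry in a bounded domain, one therefore assumes that the singular set lies on the hyperplane of symmetry. Some hypothesis is certainly needed, since there are weak solutions with prescribed singular submanifolds \cite{MP}. Theorem~\ref{thm.main} identifies the exact condition among solutions of finite energy. It can be compared with the extensions of Alexandrov's theorem and of Alexandrov's method to singular surfaces in \cite{DM,HHW}, whose proofs are quite different from ours.

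The same argument gives the usual conclusion of the moving plane method in domains without symmetry. We replace ($\Omega$2) by the weaker condition
\begin{itemize}
\item[($\Omega2'$)] the midpoint of every chord lies in $\{x_1\le0\}$,
\end{itemize}
and we put $\Sigma_\lambda:=\Omega\cap\{x_1>\lambda\}$ and $x_\lambda:=(2\lambda-x_1,x')$. We also allow infinite energy and measure data in $\{x_1\le0\}$. Namely, let $G_j$ be the Navier Green operator of $\prod_{i\le j}(-\Delta+\alpha_i)$, so that $G_m=G$. We consider functions $u:\Omega\to(0,+\infty]$ such that
\begin{equation}\label{general}
f(u)\in L^1(\Omega),\qquad u=Gf(u)+\Gamma\ \text{ in }\Omega,\qquad\Gamma:=\sum_{j=1}^mG_j\nu_j,
\end{equation}
where $\nu_1,\dots,\nu_m$ are finite non-negative measures on $\Omega$.

\begin{theorem}\label{thm.general}
Assume {\rm($\Omega$1)}, {\rm($\Omega2'$)} and \eqref{f}. Let $u$ satisfy \eqref{general} with $\nu_j(\Sigma_0)=0$ for all $j$, and let $u$ be bounded near $\partial\Omega$. Suppose that $uf(u)\in L^1_{\rm loc}(\Sigma_0)$ and that $\delta\E(u)[X]=0$ for all $X\in C_c^\infty(\Sigma_0;\R^n)$. Then
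\begin{equation}\label{reflection}
u(x)\le u(x_\lambda)\qquad\text{for all }\lambda\ge0\text{ and }x\in\Sigma_\lambda,
\end{equation}
and the inequality is strict if $\lambda>0$ and $u(x)<+\infty$.
\end{theorem}

\noindent The theorems of \cite{BVV} follow by applying this in the directions $\pm e_1$, with the $\nu_j$ supported at the origin; see Lemmas~\ref{lem.var} and~\ref{lem.riesz}.

\medskip

A single example shows that our hypotheses are sharp when $m=1$. Let $n\ge3$, $b>0$, $a=\sqrt{1+b^2}$ and $\varrho(x):=a|x|-bx_1$. The set $\{\varrho<1\}$ is an ellipsoid of revolution with center $be_1$ and a focus at the origin. Since $|\nabla\varrho|^2=2a\varrho/|x|-1$ and $\Delta\varrho=(n-1)a/|x|$, the function
$$u(x):=\int_{\varrho(x)}^1t^{-\frac{n-1}{2}}\,dt$$
belongs to $H^1_0(\{\varrho<1\})$ and solves
$$-\Delta u=\frac{n-1}{2}\,\varrho^{-\frac{n+1}{2}}=
\begin{cases}e^{2u}&\text{if }n=3,\\[0.1cm]
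\frac{n-1}{2}\big(1+\frac{n-3}{2}u\big)^{\frac{n+1}{n-3}}&\text{if }n\ge4.\end{cases}$$
Up to constants, these are the non-radial self-similar solutions known from \cite{BidautVeron}. Here $u$ blows up at one focus only, so it is not symmetric, while $\Delta u\in L^q$ for every $q<\frac{2n}{n+1}$. Thus stationarity cannot be omitted in Theorem~\ref{thm.main}. Moreover, for $m=1$ the exponent in Corollary~\ref{cor}(b) cannot be lowered, and equality cannot be allowed in \eqref{growth}. We do not know whether these two exponents are optimal for $m\ge2$, or whether Theorem~\ref{thm.point} holds for an arbitrary finite set $S$.

The idea of the proof is to cut the superlevel sets of $f(u)$ into rods parallel to $e_1$, which attract each other through $G$. This decomposition is the one behind continuous Steiner symmetrization \cite{BLL,Brock}, and it was used for bounded steady states of aggregation equations by Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}. The function $u$ takes equal values at the two ends of a rod, so each rod is in equilibrium. For a singular solution these equilibrium conditions cannot be added up, because the sum need not converge absolutely, and the example shows that a defect can really occur. Our main point is to compute this defect. We add only the rods below a height $M$, and we prove that the resulting flux converges to the inner variation as $M\to+\infty$. The error is controlled by the tail of the energy alone, which is why no information on the singular set is needed.

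\medskip

Section~\ref{Sec2} contains the properties of $G$ and a formula for the inner variation. In Section~\ref{Sec3} we prove the main identity and deduce Theorems~\ref{thm.general} and~\ref{thm.main} and Corollary~\ref{cor}. Theorems~\ref{thm.poho} and~\ref{thm.point} are proved in Sections~\ref{Sec4} and~\ref{Sec5}. A one-dimensional inequality is postponed to the appendix.

\section{Notation, assumptions and preliminary results}\label{Sec2}

From now on, ($\Omega$1), ($\Omega2'$) and \eqref{f} are in force. Note that $x_\lambda\in\Omega$ whenever $\lambda\ge0$ and $x\in\Sigma_\lambda$. A \emph{rod} is a non-empty open segment $I\subset\Omega$ parallel to $e_1$. We denote by $c_I$ the first coordinate of its midpoint and by $\mu_I$ the length measure on $I$, and we write $\int_I\varphi$ for $\int\varphi\,d\mu_I$.

Let $P_t(x,y)>0$ be the Dirichlet heat kernel of $\Omega$. Then
\begin{equation}\label{subord}
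G_j(x,y)=\int_0^\infty P_t(x,y)\,\omega_j(t)\,dt,\qquad\omega_j:=e^{-\alpha_1t}*\dots*e^{-\alpha_jt}>0,
\end{equation}
where the convolution is taken on $(0,+\infty)$. Kernels and the corresponding integral operators are denoted by the same letter. Each $G_j$ is symmetric and smooth off the diagonal. We shall use the following classical facts.

First, by the $L^1$ estimates of \cite{Stampacchia}, which need no regularity of $\partial\Omega$,
\begin{equation}\label{G1}
\sup_{y\in\Omega}\int_\Omega\big(G_j(x,y)+|\nabla_xG_j(x,y)|\big)\,dx<+\infty,
\end{equation}
and $G_j$ maps finite measures into $W^{1,1}_0(\Omega)$.

Second, the difference between $G_j(\cdot,y)$ and a fundamental solution with pole $y$ solves the homogeneous equation, and it is bounded in $L^1(\Omega)$ uniformly in $y$. Hence this difference and its $x$-derivatives are bounded on $K\times\Omega$, for every compact $K\subset\Omega$. In particular,
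\begin{equation}\label{G2}
\sup_{x\in K}\int_\Omega|\nabla_xG(x,y)|\,dy<+\infty,
\end{equation}
and $G$ maps $L^\infty(\Omega)$ into $C^1(\Omega)$. If $\Omega$ is a ball, \eqref{G2} also holds with $K=\Omega$, by the global $W^{2,q}$ estimates. For $n\ge2m$ we have
\begin{equation}\label{G3}
|\nabla_xG(x,y)|\le C_K|x-y|^{2m-1-n}\qquad\text{on }K\times\Omega.
\end{equation}
Finally, for $n>2j$,
\begin{equation}\label{G4}
c_K|x-y|^{2j-n}\le G_j(x,y)\le C|x-y|^{2j-n},
\end{equation}
where the lower bound holds on $K\times K$ and the upper bound on $\Omega\times\Omega$.

The first lemma contains all the geometry that we need. Part (i) is a familiar reflection inequality, while part (ii) concerns the simultaneous translation of two rods.

\begin{lemma}\label{lem.kernel}
{\rm(i)} Let $\lambda\ge0$. Let $\mu=\mu_J$ for a rod $J$ with $c_J\le\lambda$, or let $\mu=\delta_y$ for a point $y\in\Omega$ with $y_1\le\lambda$. Then
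$$G_j\mu(x)\le G_j\mu(x_\lambda)\qquad\text{for all }x\in\Sigma_\lambda.$$
The inequality is strict if $\lambda>0$ and $G_j\mu(x)<+\infty$.

{\rm(ii)} Let $I,J$ be rods with closures in $\Omega$ and with $c_I,c_J\ge0$. For small $\sigma>0$,
$$\int_{I+\sigma e_1}\int_{J+\sigma e_1}G\le\int_I\int_JG.$$
\end{lemma}

\begin{proof}
Let $\Omega_\eps$ be the set of points $x$ with $\overline{B_\eps(x)}\subset\Omega$. It is an intersection of translates of $\Omega$, so it satisfies ($\Omega$1). It also satisfies ($\Omega2'$). Indeed, let $x\in\Omega_\eps$ with $x_1>0$, and let $|y-(-x_1,x')|\le\eps$. Then $(|y_1|,y')\in\overline{B_\eps(x)}\subset\Omega$, and so $y\in\Omega$.

Let $g_t$ be the heat kernel of $\R^n$. For $x^0=x$ and $x^N=y$ in $\Omega$, put
$$P_t^{\eps,N}(x,y):=\int_{\Omega_\eps^{N-1}}\prod_{k=1}^Ng_{t/N}(x^k-x^{k-1})\,dx^1\cdots dx^{N-1}.$$
The quotient $P_t^{\eps,N}(x,y)/g_t(x-y)$ is the probability that the Brownian bridge from $x$ to $y$ lies in $\Omega_\eps$ at the times $kt/N$, $0<k<N$. The quotient $P_t(x,y)/g_t(x-y)$ is the probability that it stays in $\Omega$. Since paths are continuous,
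\begin{equation}\label{bridge}
P_t=\lim_{\eps\to0}\lim_{i\to\infty}P_t^{\eps,2^i},\qquad0\le P_t^{\eps,N}\le g_t(0).
\end{equation}

Consider $\int_I\int_JP_t^{\eps,N}$ and freeze the last $n-1$ coordinates of $x^1,\dots,x^{N-1}$. The remaining integral is either zero or a positive multiple of the function $Z(c)$ in Lemma~\ref{lem.chain}. Here $c_0=c_I$ and $c_N=c_J$, while $c_1,\dots,c_{N-1}\le0$ are the centers of chords of $\Omega_\eps$. Lemma~\ref{lem.chain} with $A=\{0,N\}$, together with \eqref{bridge} and \eqref{subord}, gives (ii).

For (i), let $I$ be the rod with endpoints $x_\lambda$ and $x$, so that $c_I=\lambda$. Lemma~\ref{lem.chain} with $A=\{0\}$ gives $\int_{I+\sigma e_1}\int_JP_t\le\int_I\int_JP_t$ for small $\sigma>0$. Differentiating at $\sigma=0$, we get
$$W(t,x):=P_t\mu(x_\lambda)-P_t\mu(x)\ge0\qquad\text{in }(0,+\infty)\times\Sigma_\lambda$$
for $\mu=\mu_J$. Shrinking $J$ to a point, we get the same for $\mu=\delta_y$. Now \eqref{subord} yields the inequality in (i).

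Suppose that $\lambda>0$ and $G_j\mu(x)=G_j\mu(x_\lambda)<+\infty$. Then $W(t,x)=0$ for all $t$. Since $W$ solves the heat equation, the strong maximum principle shows that $W(1,\cdot)$ vanishes on the component of $\Sigma_\lambda$ containing $x$. On the other hand $P_1\mu\in H^1_0(\Omega)$. Thus, along almost every chord meeting this component, $P_1\mu$ tends to $0$ at the right endpoint $z$. We have $z_\lambda\in\Omega$, by ($\Omega2'$) and because $\lambda>0$. So $W(1,\cdot)$ tends to $P_1\mu(z_\lambda)>0$, a contradiction.
\end{proof}

We also need a Caccioppoli inequality.

\begin{lemma}\label{lem.energy}
Let $0\le k\in L^1(\Omega)$ and $w=Gk$. If $B_r\subset B_{2r}\Subset\Omega$ are concentric balls and $r\le1$, then
$$\sum_{j=0}^mr^{2j-2m}\int_{B_r}|D^jw|^2\le C\int_{B_{2r}}wk+Cr^{-n-2m}\Big(\int_{B_{2r}}w\Big)^2,$$
where $C$ depends only on $n$ and $L$. In particular, $w\in H^m(B_r)$ if the right-hand side is finite.
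\end{lemma}

\begin{proof}
By monotone approximation we may assume that $k$ is bounded, so that $w\in H^{2m}_{\rm loc}(\Omega)$. After a scaling, which replaces $\alpha_i$ by $r^2\alpha_i$, we may take $r=1$. Let $1\le\rho<\rho'\le2$, and test $Lw=k$ with $w$ times a cutoff between $B_\rho$ and $B_{\rho'}$. This gives
\begin{align*}
\|w\|_{H^m(B_\rho)}^2&\le\int_{B_2}wk+C(\rho'-\rho)^{-m}\|w\|_{H^m(B_{\rho'})}\|w\|_{H^{m-1}(B_{\rho'})}\\
&\le\int_{B_2}wk+\frac12\|w\|^2_{H^m(B_{\rho'})}+C(\rho'-\rho)^{-\beta}\|w\|_{L^1(B_2)}^2
\end{align*}
for some $\beta>0$, by the Gagliardo--Nirenberg and Young inequalities. The usual iteration on the radii absorbs the middle term.
\end{proof}

For $u$ as in \eqref{general} and $M>0$, we use throughout the notation
$$h:=f(u),\qquad h_M:=\min\{h,M\},\qquad k_M:=h-h_M,$$
$$v_M:=Gh_M,\qquad w_M:=Gk_M,\qquad F_M(t):=\int_0^t\min\{f,M\}.$$
Thus $u=v_M+w_M+\Gamma$, with $v_M\in C^1(\Omega)$ and $0\le v_M\le u$. Also, $F_M(u)\le F(u)\le uh$. The next lemma identifies the inner variation with the limiting force that the low part of $h$ exerts on the high part.

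\begin{lemma}\label{lem.var}
Let $u$ satisfy \eqref{general}. Let $U\subset\Omega$ be an open set such that $\nu_j(U)=0$ for all $j$ and $uh\in L^1_{\rm loc}(U)$. Then $u\in H^m_{\rm loc}(U)$ and, for all $X\in C_c^\infty(U;\R^n)$,
\begin{equation}\label{flux}
\delta\E(u)[X]=\lim_{M\to+\infty}\int_\Omega k_M\,X\cdot\nabla v_M.
\end{equation}
In particular, $\delta\E(u)[X]=0$ if $u$ is bounded on the support of $X$. Moreover,
\begin{equation}\label{varbound}
|\delta\E(u)[X]|\le C\sum_{0\le i\le j\le m}\int|D^iu|\,|D^ju|\,|D^{j-i+1}X|+C\int uh\,|DX|.
\end{equation}
\end{lemma}

\begin{proof}
In $U$ we have $L\Gamma=0$, so $\Gamma$ is smooth there. Lemma~\ref{lem.energy} then gives $u\in H^m_{\rm loc}(U)$. Since $w_Mk_M\le uk_M\to0$ in $L^1_{\rm loc}(U)$ and $w_M\to0$ in $L^1(\Omega)$, the same lemma gives
\begin{equation}\label{wM}
w_M\to0\qquad\text{in }H^m_{\rm loc}(U).
\end{equation}
Define the symmetric bilinear form
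$$\B_X(v,w):=\frac{d}{dt}\Big|_{t=0}\sum_{j=0}^ms_j\int D^j\big(v\circ(\mathrm{id}+tX)\big)\cdot D^j\big(w\circ(\mathrm{id}+tX)\big).$$
If we change variables before differentiating, we see that $\B_X(v,w)$ is a sum of integrals of contractions of $D^iv\otimes D^jw\otimes D^{|j-i|+1}X$, with $i,j\le m$. Hence $\B_X$ is continuous on $H^m_{\rm loc}(U)$, and
$$\delta\E(u)[X]=\frac12\B_X(u,u)+\int F(u)\dive X.$$
This proves \eqref{varbound}.

For smooth $v$ and $w$, direct differentiation gives
$$\B_X(v,w)=\int\big(Lv\;X\cdot\nabla w+Lw\;X\cdot\nabla v\big).$$
By mollification, the formula remains true for $v,w\in H^m_{\rm loc}(U)$ with $v\in C^1(U)$, $Lv\in L^\infty(U)$ and $Lw\in L^1(U)$. We apply it to the pairs $(v,v)$ and $(v,w_M)$, where $v:=v_M+\Gamma$. Since $h_M\nabla u=\nabla F_M(u)$, we find
\begin{align*}
\frac12\B_X(u,u)-\frac12\B_X(w_M,w_M)&=\int h_M\,X\cdot\nabla u+\int k_M\,X\cdot\nabla v\\
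&=-\int F_M(u)\dive X+\int k_M\,X\cdot\nabla(v_M+\Gamma).
\end{align*}
As $M\to+\infty$, we have $F_M(u)\to F(u)$ in $L^1_{\rm loc}(U)$ and $\int k_MX\cdot\nabla\Gamma\to0$. Together with \eqref{wM}, this gives \eqref{flux}.
\end{proof}

The last lemma puts punctured domains into our framework.

\begin{lemma}\label{lem.riesz}
Every solution of \eqref{PDES}, suitably defined on $S$, satisfies \eqref{general} with measures $\nu_j$ supported in $S$.
\end{lemma}

\begin{proof}
Let $u_1:=u$ and $u_{j+1}:=(-\Delta+\alpha_j)u_j$ in $\Omega\setminus S$, so that $u_{m+1}=f(u)\ge0$. The functions $u_1,\dots,u_m$ are bounded below and vanish on $\partial\Omega$. Suppose that $u_{j+1}\ge0$. Since $S$ is polar, $u_j$ extends to a supersolution of $-\Delta+\alpha_j$ in $\Omega$, and so $u_j\ge0$. Its Riesz measure is locally finite and has the form $u_{j+1}\,dx+\nu_j$, with $\nu_j\ge0$ supported in $S$. As $u_{j+1}$ is bounded near $\partial\Omega$, this measure is finite. In the Riesz decomposition of $u_j$, the solution of the homogeneous equation lies between $0$ and $u_j$, and hence it vanishes. Thus $u_j=(-\Delta+\alpha_j)^{-1}(u_{j+1}+\nu_j)$. We conclude by applying this for $j=m,m-1,\dots,1$.
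\end{proof}

\section{Proof of Theorems~\ref{thm.general} and~\ref{thm.main}}\label{Sec3}

In this section $u$ satisfies \eqref{general} with $\nu_j(\Sigma_0)=0$ for all $j$. We first decompose $h$ into rods.

Extended by zero, $u$ and $\Gamma$ belong to $W^{1,1}(\R^n)$. We discard a null set of lines parallel to $e_1$. Whenever we work on one of the remaining lines, we use the absolutely continuous representatives of $u$ and $\Gamma$, which vanish at the ends of the chord. The \emph{rods of height $\tau>0$} on a chord are the connected components of the set $\{f(u)>\tau\}$ in that chord. On the collection of all these rods, labelled by their heights, we define a $\sigma$-finite measure $dI$ by
$$\int\Psi(I)\,dI:=\int_0^\infty\int_{\R^{n-1}}\ \sum_{I\text{ of height $\tau$ over }x'}\Psi(I)\ dx'\,d\tau.$$
Let $\mathcal L_M$ be the set of rods of height at most $M$, and $\mathcal H_M$ the set of the other ones. By the layer cake formula,
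\begin{equation}\label{layer}
\int_{\mathcal L_M}\mu_I\,dI=h_M\,dx,\qquad\int_{\mathcal H_M}\mu_I\,dI=k_M\,dx.
\end{equation}

A rod of height $\tau<f(0)$ is a whole chord, and so it has $c_I\le0$. The height $\tau=f(0)$ can be neglected. A rod of height $\tau>f(0)$ is a component of $\{u>\ell\}$, where $\ell:=\max\{t:f(t)\le\tau\}>0$; this is where we use the monotonicity of $f$. For such a rod,
\begin{equation}\label{ends}
\overline I\subset\Omega,\qquad u=\ell\ \text{ at both endpoints of }I,\qquad u>\ell\ \text{ in }I.
\end{equation}
In particular, \eqref{ends} holds for almost every rod with $c_I>0$.

We record that
\begin{equation}\label{goal}
\text{if $c_I\le0$ for a.e.\ $I$, then the conclusion of Theorem~\ref{thm.general} holds.}
\end{equation}
Indeed, \eqref{general} and \eqref{layer} give, at every point $x\in\Omega$,
$$u(x)=\int G\mu_I(x)\,dI+\sum_{j=1}^m\int G_j(x,y)\,d\nu_j(y).$$
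Lemma~\ref{lem.kernel}(i) applies to each integrand, and the measures are not all zero because $u>0$.

Since $n\ge2$, almost every pair of rods lies on two different lines. For such a pair, with $c_I>0$, we define the \emph{force}
$$\Phi(I,J):=\int_I\int_J\partial_{x_1}G(x,y)\qquad(x\in I,\ y\in J).$$
It equals the value of $G\mu_J$ at the right endpoint of $I$ minus its value at the left endpoint. By Lemma~\ref{lem.kernel}(i) with $\lambda=c_I$, and by differentiating the inequality in Lemma~\ref{lem.kernel}(ii), we obtain
\begin{align}
\Phi(I,J)&<0\qquad\text{if }c_I>0\text{ and }c_I\ge c_J,\label{sign1}\\
\Phi(I,J)+\Phi(J,I)&\le0\qquad\text{if }c_I,c_J>0.\label{sign2}
\end{align}

Now fix $\eps\ge0$ and a $1$-Lipschitz function $\theta:\R\to\R$ which vanishes on $(-\infty,\eps]$ and is strictly increasing on $[\eps,+\infty)$. Write $\theta_I:=\theta(c_I)$ and
$$d(I,J):=-\theta_I\Phi(I,J)-\theta_J\Phi(J,I),$$
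with the convention that terms with a vanishing factor $\theta$ are omitted. The function $d$ is symmetric, and for $c_I\ge c_J$ we have
$$d(I,J)=-(\theta_I-\theta_J)\Phi(I,J)-\theta_J\big(\Phi(I,J)+\Phi(J,I)\big)\ge0.$$
If moreover $c_I>\eps$, then $d(I,J)>0$. Indeed, by \eqref{sign1}, the first term is positive when $c_I>c_J$, and the second one is positive when $c_I=c_J$. Hence the quantity
$$D_\theta:=\frac12\iint d(I,J)\,dI\,dJ\in[0,+\infty]$$
satisfies
\begin{equation}\label{Dzero}
D_\theta=0\quad\Longleftrightarrow\quad c_I\le\eps\ \text{ for a.e.\ }I.
\end{equation}

The following proposition is the core of the paper.

\begin{proposition}\label{prop}
Suppose that $u$ is bounded near $\partial\Omega$, or that $\Omega$ is a ball. Suppose also that $uh\in L^1(\Omega)$, or that $\eps>0$ and $uh\in L^1(\Sigma_{\eps/2})$. Then
\begin{equation}\label{key}
D_\theta\le\liminf_{M\to+\infty}\Big(-\int_\Omega\theta(x_1)\,k_M\,\partial_1v_M\Big).
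\end{equation}
If $\Gamma=0$, the limit exists in $[0,+\infty]$ and equals $D_\theta$.
\end{proposition}

\begin{proof}
Take $M>f(0)$. If $u$ is bounded outside a compact set $K\subset\Omega$, take $M$ so large that all rods of $\mathcal H_M$ lie in $K$. Otherwise $\Omega$ is a ball, and we put $K=\Omega$. By \eqref{layer}, \eqref{G1} and \eqref{G2},
\begin{align*}
\int_{\mathcal L_M}\int\theta_I|\Phi(I,J)|\,dJ\,dI&\le CM\int_\Omega\int_\Omega|\nabla_xG(x,y)|\,h(y)\,dx\,dy<+\infty,\\
\int_{\mathcal H_M}\int_{\mathcal L_M}\theta_I|\Phi(I,J)|\,dJ\,dI&\le CM\int_K\int_\Omega|\nabla_xG(x,y)|\,h(x)\,dy\,dx<+\infty.
\end{align*}
So $\theta_I\Phi(I,J)$ is integrable on the complement $\mathcal A_M$ of $\mathcal H_M\times\mathcal H_M$. The set $\mathcal A_M$ is symmetric, and therefore
\begin{equation}\label{split}
\begin{split}
\frac12\iint_{\mathcal A_M}d(I,J)\,dI\,dJ&=-\iint_{\mathcal A_M}\theta_I\Phi(I,J)\,dI\,dJ\\
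&=-\int_{\mathcal L_M}\theta_I\Big(\int_I\partial_1Gh\Big)dI-\int_{\mathcal H_M}\theta_I\Big(\int_I\partial_1v_M\Big)dI.
\end{split}
\end{equation}
As $M\to+\infty$, the left-hand side increases to $D_\theta$. We examine the two terms on the right.

\smallskip
\emph{The low rods.} Let $c_I>0$. By \eqref{ends} we have $\int_I\partial_1u=0$. By Lemma~\ref{lem.kernel}(i), $\Gamma(x)\le\Gamma(x_\lambda)$ for all $\lambda\ge0$ and $x\in\Sigma_\lambda$. This passes to the continuous representative on the line of $I$, and gives $\int_I\partial_1\Gamma\le0$. Hence
$$\int_I\partial_1Gh=-\int_I\partial_1\Gamma\ge0.$$
So the first term on the right of \eqref{split} is non-positive, and it vanishes if $\Gamma=0$.

\smallskip
\emph{The high rods.} By \eqref{layer}, the second term equals
$$-\int_\Omega\theta(x_1)\,k_M\,\partial_1v_M+\int_{\mathcal H_M}e(I)\,dI,\qquad e(I):=\int_I\big(\theta(x_1)-\theta_I\big)\partial_1v_M.$$
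It remains to prove that the last integral tends to zero. Let $z^-$ and $z^+$ be the left and right endpoints of $I\in\mathcal H_M$. An integration by parts gives
$$e(I)=\big(\theta(z^+_1)-\theta_I\big)v_M(z^+)+\big(\theta_I-\theta(z_1^-)\big)v_M(z^-)-\int_I\theta'(x_1)\,v_M.$$
We have $0\le v_M\le u$ on $\overline I$, and $u(z^\pm)=\ell=\min_{\overline I}u$ by \eqref{ends}. Thus
\begin{equation}\label{error}
|e(I)|\le|I|\,\ell+\int_{I\cap\Sigma_\eps}u\le2\int_Iu.
\end{equation}
If $uh\in L^1(\Omega)$, we conclude from \eqref{layer} and dominated convergence that
$$\int_{\mathcal H_M}|e(I)|\,dI\le2\int_\Omega uk_M\to0.$$
In the other case, note that $e(I)=0$ unless $z_1^+>\eps$. If $z_1^+>\eps$, then $|I|\le C|I\cap\Sigma_{\eps/2}|$ with $C=1+2\operatorname{diam}(\Omega)/\eps$. The first inequality in \eqref{error} then gives
$$\int_{\mathcal H_M}|e(I)|\,dI\le(C+1)\int_{\Sigma_{\eps/2}}uk_M\to0.$$
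This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.general}]
Let $\eps>0$ and choose $\theta$ smooth. Let $K\subset\Omega$ be a compact set outside of which $u$ is bounded, and let $\zeta\in C_c^\infty(\Omega)$ be equal to $1$ on $K$. Then $uh\in L^1(\Sigma_{\eps/2})$, the field $X:=\zeta\,\theta(x_1)e_1$ belongs to $C_c^\infty(\Sigma_0;\R^n)$, and $\zeta k_M=k_M$ for large $M$. By Proposition~\ref{prop} and Lemma~\ref{lem.var},
$$D_\theta\le-\delta\E(u)[X]=0.$$
By \eqref{Dzero}, almost every rod has $c_I\le\eps$. Since $\eps>0$ is arbitrary, \eqref{goal} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Since $f(u)\le f(1)+uf(u)$, the function $u$ satisfies \eqref{general} with $\Gamma=0$. Take $\eps=0$ and $\theta(t)=\max\{t,0\}$. Let $D^+$ be the quantity $D_\theta$ associated with $u$, and $D^-$ the one associated with $u(-x_1,x')$. Adding the two identities given by Proposition~\ref{prop}, we obtain
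\begin{equation}\label{identity}
D^++D^-=-\lim_{M\to+\infty}\int_\Omega x_1\,k_M\,\partial_1v_M.
\end{equation}
The function $u$ is bounded on $\{\zeta\ne1\}$, so $\zeta k_M=k_M$ for large $M$. By Lemma~\ref{lem.var},
$$D^++D^-=-\delta\E(u)[\zeta x_1e_1].$$
This proves \eqref{defect}. By \eqref{Dzero}, equality holds in \eqref{defect} if and only if $c_I=0$ for almost every rod.

In that case \eqref{goal} applies both to $u$ and to its reflection. The choice $\lambda=0$ in \eqref{reflection} gives (1). Any two points of a chord with $0\le y_1<x_1$ satisfy $y=x_\lambda$ for some $\lambda>0$, which gives (2). Conversely, if (1) and (2) hold, then all rods have $c_I=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) For a unit vector $e$, let $\lambda(e)$ be the supremum of $z\cdot e$ over the midpoints $z$ of the chords of $\Omega$ parallel to $e$. We claim that
\begin{equation}\label{usc}
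\limsup_{e\to e_1}\lambda(e)\le0.
\end{equation}
Take chords whose directions tend to $e_1$ and whose endpoints tend to $y,z\in\partial\Omega$. If $y\ne z$, strict convexity shows that $y$ and $z$ are the ends of a chord parallel to $e_1$, and so $y_1+z_1=0$. If $y=z$, then $y_1=0$. Otherwise $(0,y')$ would lie in $\Omega$, again by strict convexity, and the lengths of the chords could not tend to zero. This proves \eqref{usc}.

By Theorem~\ref{thm.general}, applied after a rigid motion, $u$ is non-increasing in the direction $e$ on $\Omega\cap\{x\cdot e>\lambda(e)\}$. Let $K\subset\Sigma_0$ be compact. By \eqref{usc}, there is $\eta>0$ such that $u(x)\le u(x-te)$ whenever $x\in K$, $|e-e_1|<\eta$ and $0<t<\eta$. Averaging over this cone, we get $\sup_Ku\le C\|u\|_{L^1(\Omega)}$. The same argument works in $\{x_1<0\}$.

(b) By \eqref{G3}, the integral in \eqref{flux} is bounded in absolute value by
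$$C\int_\Omega\int_\Omega k_M(x)\,h(y)\,|x-y|^{2m-1-n}\,dx\,dy.$$
With $h$ in place of $k_M$, this integral is finite by the Hardy--Littlewood--Sobolev inequality. So it tends to zero by dominated convergence.
\end{proof}

\section{Proof of Theorem~\ref{thm.poho}}\label{Sec4}

Here $\Omega=B$ and $G_j=(-\Delta)^{-j}$, and $G_0$ denotes the identity. For $z\in\partial B$, put
$$N_jg(z):=-\int_Bz\cdot\nabla_zG_j(z,y)\,g(y)\,dy.$$
The kernel of $N_1$ is the Poisson kernel, and $N_j=N_1G_{j-1}$. So $N_j$ has a non-negative kernel, and it is bounded from $L^1(B)$ to $L^1(\partial B)$ and from $L^\infty(B)$ to $L^\infty(\partial B)$. The normal derivatives in \eqref{poho} are $\partial_ru_j=-N_{m+1-j}h$. Hence the left-hand side of \eqref{poho} is $\frac12\Q(h,h)$, where
$$\Q(g,k):=(n-2m)\int_Bg\,Gk+\sum_{j=1}^m\int_{\partial B}N_jg\;N_{m+1-j}k.$$

We first note that, for $g\in L^\infty(B)$ and $k\in L^1(B)$,
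\begin{equation}\label{rellich}
\int_Bg\;x\cdot\nabla Gk+\int_Bk\;x\cdot\nabla Gg=-\Q(g,k).
\end{equation}
Both sides are continuous in $k\in L^1(B)$, so we may assume that $k$ is bounded. The Rellich identity \cite{Mitidieri} states that, for $\varphi,\psi\in H^2(B)\cap H_0^1(B)$,
$$\int_B\big(\Delta\varphi\;x\cdot\nabla\psi+\Delta\psi\;x\cdot\nabla\varphi\big)=(n-2)\int_B\nabla\varphi\cdot\nabla\psi+\int_{\partial B}\partial_r\varphi\,\partial_r\psi.$$
We apply it to $\varphi=G_jg$ and $\psi=G_{m+1-j}k$, for which $\int_B\nabla\varphi\cdot\nabla\psi=\int_Bg\,Gk$, and we sum over $j=1,\dots,m$. The intermediate terms on the left combine into
$$-\sum_{j=1}^{m-1}\int_Bx\cdot\nabla\big(G_jg\;G_{m-j}k\big)=(m-1)\,n\int_Bg\,Gk.$$
Since $m(n-2)-(m-1)n=n-2m$, we obtain \eqref{rellich}.

Next, $F_M(u)\in W^{1,1}_0(B)$, and so
$$\int_Bh_M\;x\cdot\nabla(v_M+w_M)=\int_Bx\cdot\nabla F_M(u)=-n\int_BF_M(u).$$
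Combining this with \eqref{rellich} for the pairs $(h_M,h_M)$ and $(h_M,k_M)$, we find
\begin{equation}\label{pohoM}
-\int_Bk_M\;x\cdot\nabla v_M=\frac12\Q(h_M,h_M)+\Q(h_M,k_M)-n\int_BF_M(u).
\end{equation}
The form $\int_Bg\,Gk$ and the boundary part of $\Q$ have non-negative symmetric kernels, and $\int_Bh\,Gh<+\infty$. Moreover,
$$h_M\otimes h_M+h_M\otimes k_M+k_M\otimes h_M=h\otimes h-k_M\otimes k_M$$
increases to $h\otimes h$. We can therefore pass to the limit on the right of \eqref{pohoM} by monotone convergence.

In a ball, Proposition~\ref{prop} requires no boundedness near the boundary. So \eqref{identity} holds in each coordinate direction $e_i$, with quantities $D_i^\pm\ge0$. We conclude that
$$\frac12\Q(h,h)-n\int_BF(u)=\sum_{i=1}^n\big(D_i^++D_i^-\big)\ge0,$$
which is \eqref{poho}.

The left-hand side does not depend on the choice of the orthonormal basis. If it vanishes, then \eqref{Dzero} and \eqref{goal} show that $u$ is symmetric with respect to every hyperplane through the origin, that is, $u$ is radial. Conversely, if $u$ is radial, then it is radially non-increasing, because it is superharmonic. Hence all rods are centered, and all the $D_i^\pm$ vanish.\qed

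\section{Proof of Theorem~\ref{thm.point}}\label{Sec5}

Let
$$\gamma:=\frac{2m}{p-1},\qquad\delta:=n-2m-1-2\gamma.$$
The condition on $p$ in \eqref{growth} says exactly that $\delta>0$. We shall prove that the energy in a ball of radius $r$ around a point of $S$ is $O(r^{1+\delta})$, and that this forces stationarity.

\medskip
{\bf Step 1: reduction to an axially symmetric weak solution.}
By Lemma~\ref{lem.riesz}, $u$ satisfies \eqref{general} with measures $\nu_j$ supported in $S$. If $\nu_j(\{a\})>0$ for some $j$ and some $a\in S$, then \eqref{G4} gives $u\ge c|x-a|^{2m-n}$ near $a$. Since $p(n-2m)>n$, this contradicts $h\in L^1(\Omega)$. Hence $u=Gh$.

Let $e$ be a unit vector orthogonal to $e_1$. The domain satisfies ($\Omega$1) and ($\Omega$2) in the direction $e$. In $\Omega\cap\{x\cdot e>0\}$ the solution is locally bounded, and so it is stationary there by Lemma~\ref{lem.var}. Theorem~\ref{thm.general}, applied for all such $e$, shows that
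\begin{equation}\label{axial}
u\text{ depends only on }(x_1,|x'|)\text{ and is non-increasing in }|x'|.
\end{equation}

\medskip
{\bf Step 2: a pointwise bound.}
Fix $a\in S$ and $r_0\in(0,1)$ with $B_{2r_0}(a)\Subset\Omega$. We claim that
\begin{equation}\label{morrey}
\int_{\Omega\cap B_\rho(z)}h\le C\rho^{\,n-2m-\gamma}\qquad\text{for all }z\in B_{r_0}(a)\text{ and }\rho>0.
\end{equation}
For $\rho\ge r_0$ this follows from $h\in L^1(\Omega)$. For $\rho<r_0$, put $t:=\rho^{2m-n}\int_{B_\rho(z)}h$. By \eqref{G4} we have $u\ge ct$ in $B_\rho(z)$, and therefore $t\ge c\rho^{2m}f(ct)$. By \eqref{growth}, either $t\le C$ or $t^{p-1}\le C\rho^{-2m}$. This proves \eqref{morrey}. Summing over dyadic annuli, we deduce that
\begin{equation}\label{tail}
\int_\Omega\big(\rho+|y-z|\big)^{2m-n}h(y)\,dy\le C\rho^{-\gamma}.
\end{equation}

Since $n-2m<n-1$, the average of $|\cdot-y|^{2m-n}$ over $B_\rho(z)$, or over an $(n-1)$-dimensional disc of center $z$ and radius $\rho$, is at most $C(\rho+|y-z|)^{2m-n}$. By \eqref{G4} and \eqref{tail}, the averages of $u$ over such balls and discs contained in $\Omega$ are at most $C\rho^{-\gamma}$. By \eqref{axial}, $u(x)$ does not exceed the average of $u$ over the disc orthogonal to $e_1$ with center $(x_1,0)$ and radius $|x'|$. Thus
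\begin{equation}\label{pointwise}
u(x)\le C|x'|^{-\gamma}\ \text{ in }B_{r_0}(a),\qquad\int_{B_r(a)}u\le Cr^{n-\gamma}\ \text{ for }r\le r_0.
\end{equation}

\medskip
{\bf Step 3: decay of the energy.}
Let $0<\rho\le r\le r_0$. The set $B_r(a)\cap\{\rho/2<|x'|\le\rho\}$ is covered by at most $Cr/\rho$ balls of radius $2\rho$ with centers in $B_r(a)$. By \eqref{morrey} and \eqref{pointwise}, the integral of $uh$ over this set is at most
$$C\rho^{-\gamma}\cdot\frac r\rho\cdot\rho^{\,n-2m-\gamma}=Cr\rho^\delta.$$
As $\delta>0$, we can sum over $\rho=2^{-i}r$, $i\ge0$, and we get $\int_{B_r(a)}uh\le Cr^{1+\delta}$. In particular, $u$ is a finite energy solution. Lemma~\ref{lem.energy} and \eqref{pointwise} now give, for $r\le r_0/2$,
\begin{equation}\label{decay}
\int_{B_r(a)}uh+\sum_{j=0}^mr^{2j-2m}\int_{B_r(a)}|D^ju|^2\le Cr^{1+\delta}.
\end{equation}

\medskip
{\bf Step 4: conclusion.}
Let $X\in C_c^\infty(\Omega;\R^n)$. Choose $\eta\in C_c^\infty(B_1)$ with $\eta=1$ on $B_{1/2}$, and put $X_{a,r}:=\eta((\cdot-a)/r)X$. For small $r$, the field $X-\sum_{a\in S}X_{a,r}$ vanishes near $S$, and $|D^iX_{a,r}|\le Cr^{-i}$. By Lemma~\ref{lem.var} and \eqref{decay},
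$$|\delta\E(u)[X]|=\Big|\sum_{a\in S}\delta\E(u)[X_{a,r}]\Big|\le Cr^{-1}\,r^{1+\delta}.$$
Letting $r\to0$, we see that $u$ is stationary. Theorem~\ref{thm.main} then gives (1) and (2).

Let $a\in S\setminus\{0\}$, say with $a_1>0$. Choose $t\in(0,a_1)$ with $a-te_1\notin S$. By (2), we have $u(x)\le u(x-te_1)$ near $a$, so $u$ is bounded there. Hence $\Sing(u)\subset\{0\}$.

Finally, suppose that $\Omega$ is a ball centered at the origin and that $S=\{a\}$. After a rotation, $a$ lies on the $x_1$-axis, so $u$ is a stationary finite energy solution. Theorem~\ref{thm.main} applies in every direction, and $u$ is radial.\qed

\appendix

\section{An inequality for chains of intervals}

Fix $\kappa>0$ and $a_0,\dots,a_N>0$. For $c=(c_0,\dots,c_N)\in\R^{N+1}$, let
$$Z(c):=\int_{\R^{N+1}}\prod_{k=0}^N\mathbf 1_{\{|z_k-c_k|<a_k\}}\prod_{k=1}^Ne^{-\kappa(z_k-z_{k-1})^2}\,dz>0.$$
For $A\subset\{0,\dots,N\}$, we denote by $\mathbf 1_A\in\R^{N+1}$ its indicator vector and by $A^c$ its complement.

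\begin{lemma}\label{lem.chain}
Suppose that there is $\lambda\in\R$ with $c_k\ge\lambda$ for $k\in A$ and $c_k\le\lambda$ for $k\in A^c$. Then $Z(c+\sigma\mathbf 1_A)\le Z(c)$ for all $\sigma\ge0$.
\end{lemma}

\begin{proof}
A function $\varphi\ge0$ on a Euclidean space is called log-supermodular if
$$\varphi(\xi\vee\xi')\,\varphi(\xi\wedge\xi')\ge\varphi(\xi)\,\varphi(\xi')\qquad\text{for all }\xi,\xi',$$
where $\vee$ and $\wedge$ are the componentwise maximum and minimum. This property is preserved by products. It is also preserved by integration with respect to some of the variables, see Karlin and Rinott \cite{KR}. Each factor of our integrand is log-supermodular in $(z,c)$: the strip $\{|z_k-c_k|<a_k\}$ is closed under $\vee$ and $\wedge$, and the logarithm of each Gaussian factor has a positive mixed derivative. Hence $Z$ is log-supermodular. Moreover, $Z(-c)=Z(c)$, and $Z$ does not change if the same number is added to all the $c_k$.

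Consider the ratio
$$Q(c):=\frac{Z(c+\sigma\mathbf 1_A)}{Z(c)}=\frac{Z(c-\sigma\mathbf 1_{A^c})}{Z(c)}.$$
By log-supermodularity, the first expression is non-decreasing in $c_k$ for $k\in A^c$, and the second one is non-increasing in $c_k$ for $k\in A$. Therefore $Q(c)\le Q(c^*)$, where $c^*_k:=\lambda$ for $k\in A^c$ and $c_k^*:=\lambda-\sigma/2$ for $k\in A$. The components of $c^*+\sigma\mathbf 1_A$ are the numbers $2\lambda-c_k^*$. By the two invariances of $Z$, we conclude that $Q(c^*)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} H. Berestycki, L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{BVV} S. Biagi, E. Valdinoci, E. Vecchi, \emph{A symmetry result for polyharmonic problems with Navier conditions}, arXiv:1810.02545.

\bibitem{BVV2} S. Biagi, E. Valdinoci, E. Vecchi, \emph{A symmetry result for cooperative elliptic systems with singularities}, Publ. Mat. 64 (2020), 621--652.

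\bibitem{BidautVeron} M.-F. Bidaut-V\'eron, L. V\'eron, \emph{Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. 106 (1991), 489--539.

\bibitem{Biswas} S. Biswas, \emph{Symmetry and approximate symmetry for solutions of mixed local-nonlocal singular equations}, arXiv:2602.19054.

\bibitem{BLL} H. J. Brascamp, E. H. Lieb, J. M. Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J. Funct. Anal. 17 (1974), 227--237.

\bibitem{Brock} F. Brock, \emph{Continuous rearrangement and symmetry of solutions of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. 110 (2000), 157--204.

\bibitem{CLN} L. Caffarelli, Y. Y. Li, L. Nirenberg, \emph{Some remarks on singular solutions of nonlinear elliptic equations. II: Symmetry and monotonicity via moving planes}, in Advances in Geometric Analysis, Adv. Lect. Math. 21, Int. Press, 2012, 97--105.

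\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone, Y. Yao, \emph{Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics}, Invent. Math. 218 (2019), 889--977.

\bibitem{DD} J. D\'avila, L. Dupaigne, \emph{Perturbing singular solutions of the Gelfand problem}, Commun. Contemp. Math. 9 (2007), 639--680.

\bibitem{DM} M. G. Delgadino, F. Maggi, \emph{Alexandrov's theorem revisited}, Anal. PDE 12 (2019), 1613--1642.

\bibitem{EFS} F. Esposito, A. Farina, B. Sciunzi, \emph{Qualitative properties of singular solutions to semilinear elliptic problems}, J. Differential Equations 265 (2018), 1962--1983.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{HHW} R. Haslhofer, O. Hershkovits, B. White, \emph{Moving plane method for varifolds and applications}, Amer. J. Math. 145 (2023), 1051--1076.

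\bibitem{HLZ} X. Huang, Y. Li, X. Zhou, \emph{Symmetry of positive solutions to biharmonic Lane--Emden equation with singular set}, arXiv:2408.06692.

\bibitem{KR} S. Karlin, Y. Rinott, \emph{Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions}, J. Multivariate Anal. 10 (1980), 467--498.

\bibitem{MP} R. Mazzeo, F. Pacard, \emph{A construction of singular solutions for a semilinear elliptic equation using asymptotic analysis}, J. Differential Geom. 44 (1996), 331--370.

\bibitem{Mitidieri} E. Mitidieri, \emph{A Rellich type identity and applications}, Comm. Partial Differential Equations 18 (1993), 125--151.

\bibitem{Pacard} F. Pacard, \emph{Partial regularity for weak solutions of a nonlinear elliptic equation}, Manuscripta Math. 79 (1993), 161--172.

\bibitem{Rebai} Y. R\'eba\"{\i}, \emph{Solutions of semilinear elliptic equations with one isolated singularity}, Differential Integral Equations 12 (1999), 563--581.

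\bibitem{Sciunzi} B. Sciunzi, \emph{On the moving plane method for singular solutions to semilinear elliptic equations}, J. Math. Pures Appl. 108 (2017), 111--123.

\bibitem{Serrin} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971), 304--318.

\bibitem{Stampacchia} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965), 189--258.

\bibitem{Terracini} S. Terracini, \emph{On positive entire solutions to a class of equations with a singular coefficient and critical exponent}, Adv. Differential Equations 1 (1996), 241--264.

\bibitem{Troy} W. C. Troy, \emph{Symmetry properties in systems of semilinear elliptic equations}, J. Differential Equations 42 (1981), 400--413.

\end{thebibliography}

\end{document}
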